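# Uniqueness and identifiability for Cahn–Hilliard tumour growth models with singular potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study local and nonlocal Cahn–Hilliard tumour growth models with chemotaxis and active transport, in dimension at most three and without any relaxation. We first prove that weak solutions exist and are unique for polynomial, logarithmic and double obstacle potentials, although the mass source is nonlinear. The proof needs no separation from the pure phases. In the nonlocal case it covers the whole range in which the system is uniformly parabolic.

We then solve the identification problem for polynomial and logarithmic potentials. Under explicit conditions on the initial state, finitely many Fourier coefficients of the tumour phase at finitely many times determine the proliferation, chemotaxis, transport and consumption rates, with a global Lipschitz estimate. For a generic initial nutrient, the tumour phase alone determines all six rate constants and the initial nutrient itself. It also determines the potential and the proliferation function on the range of the initial phase.

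## 1. Introduction and results

Let $\Omega\subset\mathbb R^d$, $d\le3$, be a smooth bounded connected domain. We consider

$$
\begin{aligned}
\varphi_t&=\Delta\mu+S, & S&=(P\sigma-A)f(\varphi),\\
\mu&=-\kappa\Delta\varphi+a\varphi-J*\varphi+F'(\varphi)-\chi\sigma,\\
\sigma_t&=\Delta(\sigma-\eta\varphi)+R,\qquad & R&=B(\sigma_S-\sigma)-C\sigma f(\varphi),
\end{aligned}\tag{1.1}
$$

with $\partial_n\mu=\partial_n(\sigma-\eta\varphi)=\kappa\partial_n\varphi=0$ and initial data $(\varphi_0,\sigma_0)$. Here $\varphi$ is the tumour phase, $\sigma$ is the nutrient, $(J*v)(x)=\int_\Omega J(x-y)v(y)\,dy$, and $a=J*1$. The case $\kappa>0$, $J=0$ is the model of Garcke, Lam, Sitka and Styles [7]. The case $\kappa=0$ is the nonlocal model of Scarpa and Signori [16].

Rocca, Scarpa and Signori [15] posed the problem of identifying $P,\chi,\eta,C$ from observations of $\varphi$ alone. This requires that the parameters determine $\varphi$, and that $\varphi$ determines the parameters. We prove both.

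### 1.1 Previous results

**The nonlocal model.** In [15, 16], singular potentials and active transport are treated only after adding relaxation terms $\varepsilon\mu_t$ and $\tau\varphi_t$, or at least the first of them. For (1.1) itself, those papers require $\eta=0$, a smallness condition on $\chi$, and a regular potential. The later work [17] on a singular nonlocal model excludes active transport, and proves uniqueness for viscous, strictly separated solutions.

**Singular potentials with a mass source.** The local model is well posed for regular potentials [6]. For singular potentials, uniqueness is known for sources of the form $-m\varphi+\text{const}$ [9]. It is also known when $F''(\varphi)$ can be controlled, as in two dimensions [13] or for separated solutions.

The obstacle in general is that two solutions may have different means. Garcke, Lam and Styles [8, Remark 2.1] point this out and leave uniqueness open for double obstacle inpainting. In 2026, Lasarzik, Rocca and Schimperna [14, §1] exclude nonlinear mass sources for the same reason, even for weak–strong uniqueness.

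**Identification.** The papers [10, 15] prove existence of least-squares minimizers and first-order necessary conditions, and [11] proves well-posedness of a Bayesian posterior. None of them shows that the parameters are determined by the data. Identifiability is known for the scalar Cahn–Hilliard equation, where the whole state is observed [5]. There are uniqueness and local stability results for potentials in Cahn–Hilliard–Allen–Cahn systems [18, 19]. Earlier tumour states can be recovered when the coefficients are known and both components are observed [1]. To my knowledge, no identifiability theorem was available for (1.1).

### 1.2 Setting

Let $H=L^2(\Omega)$, with inner product $(\cdot,\cdot)$ and norm $\|\cdot\|$. Let $V=H^1(\Omega)$, $W=\{v\in H^2(\Omega):\partial_nv=0\}$, $\mathcal D=W\cap C^\infty(\overline\Omega)$ and $Q=\Omega\times(0,T)$. Put $X=V$ if $\kappa>0$, and $X=H$ if $\kappa=0$.

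The symbol $\Delta$ denotes the Neumann Laplacian, extended by duality, and $e_1,e_2,\dots$ is an orthonormal basis of its eigenfunctions, with $e_1$ constant. We write $\bar v$ for the mean of $v$. On $V^*$ we use the equivalent Hilbert norm
$$\|v\|_*^2=\|\nabla(-\Delta)^{-1}(v-\bar v)\|^2+\bar v^2,$$
so that $(\Delta u,v)_*=-(u,v-\bar v)$. The letters $c,K$ denote positive constants.

We assume:

* **(H1)** $\kappa\ge0$; $J\in W^{1,1}_{\rm loc}(\mathbb R^d)$ is even; $\sigma_S$ is bounded and measurable; $f\ge0$ is bounded and Lipschitz.
* **(H2)** Up to an affine function, $F(r)=\hat\beta(r)+\lambda r^2/2$. Here $\lambda\in\mathbb R$, and $\hat\beta:\mathbb R\to[0,\infty]$ is convex and lower semicontinuous with $\hat\beta(0)=0$. The interior $I$ of its domain contains $0$, and $\hat\beta\in C^2(I)$. We put $\beta=\partial\hat\beta$.
* **(H3)** The parameter $\theta=(P,\chi,\eta,C,A,B)$ lies in a compact set $\Theta\subset[0,\infty)^6$. If $\kappa=0$, then $\chi\eta<\inf a+\lambda$ on $\Theta$.

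Assumption (H2) covers polynomial double wells ($I=\mathbb R$), and the logarithmic and double obstacle potentials ($I=(-1,1)$). For $\kappa=0$ the diffusion matrix of (1.1) has determinant $a+F''-\chi\eta$. So with $\lambda=\inf F''$, (H3) is exactly the condition of uniform parabolicity.

A *weak solution* on $[0,T]$ consists of
$$\varphi,\sigma\in L^2(0,T;V)\cap H^1(0,T;V^*),\qquad\mu\in L^2(0,T;V),\qquad\xi\in L^2(Q).$$
We require that $\xi\in\beta(\varphi)$ a.e., that the initial conditions hold, and that (1.1) holds in $L^2(0,T;V^*)$ with $F'(\varphi)$ read as $\xi+\lambda\varphi$. In particular $\varphi,\sigma\in C([0,T];H)$.

The data have *finite energy* if $\varphi_0\in X$, $F(\varphi_0)\in L^1(\Omega)$, $\sigma_0\in H$ and $|\{\varphi_0\in I\}|>0$. The last condition only excludes data made entirely of pure phases. The data are *regular* if $\varphi_0,\ \kappa\Delta\varphi_0,\ \sigma_0\in V$ and $\varphi_0$ takes values in a compact subset of $I$.

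### 1.3 The forward problem

**Theorem A.** *Assume (H1)–(H3).*

*(i) For finite-energy data there is $T^*\in(0,\infty]$ such that (1.1) has exactly one weak solution on $[0,T]$ for every $T<T^*$. Its mean satisfies $\bar\varphi(t)\in I$. If $T^*<\infty$, then $\bar\varphi(t)$ tends to a finite endpoint of $I$ as $t\uparrow T^*$; that is, one pure phase fills $\Omega$. In particular, $T^*=\infty$ if $I=\mathbb R$.*

*(ii) Fix a regular $\varphi_0$. Let $\mathcal K\subset\Theta\times V$ be a compact set of pairs $(\theta,\sigma_0)$, each with $T^*>T$. Then on $\mathcal K$,*
$$
\|\tilde\varphi-\varphi\|_{C([0,T];V^*)\cap L^2(0,T;X)}+\|\tilde\sigma-\sigma\|_{C([0,T];V^*)\cap L^2(Q)}\le K\big(|\tilde\theta-\theta|+\|\tilde\sigma_0-\sigma_0\|\big).
$$

*(iii) Part (i) holds for all measurable sources $S(x,\varphi,\sigma)$ and $R(x,t,\varphi,\sigma)$ that are locally Lipschitz in $(\varphi,\sigma)$ and satisfy*
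$$
|S|+|R|\le K(1+|\varphi|+|\sigma|),\quad |\partial_\varphi S|+|\partial_\varphi R|\le K(1+|\sigma|),\quad |\partial_\sigma S|+|\partial_\sigma R|\le K.\tag{1.2}
$$

The alternative $T^*<\infty$ really occurs, already for spatially constant solutions. Part (iii) includes the inpainting model of [8]. The solutions constructed there keep their mean in $(-1,1)$, so they are unique for all time whenever $\varphi_0\not\equiv\pm1$.

### 1.4 The inverse problem

We now add:

* **(H4)** $|F'|\to\infty$ at the finite endpoints of $I$; $f\in C^2(\mathbb R)$ has bounded derivatives; $P,\chi,C>0$ on $\Theta$; the data are regular.

Write $f_0=f(\varphi_0)$. Call a set $\mathcal K$ as in Theorem A(ii) *stably identifiable* if there are $N$ and $K$ such that
$$
|\tilde\theta-\theta|+\|\tilde\sigma_0-\sigma_0\|\le K\max_{t\in\mathcal T}\ \max_{i\le N}\big|(\tilde\varphi(t)-\varphi(t),e_i)\big|\tag{1.3}
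$$
for any two points of $\mathcal K$ and every finite $1/N$-dense set $\mathcal T\subset[0,T]$.

When the nutrient is unknown we also use:

* **(H5)** $F,f\in C^\infty(I)$; $J$ is smooth away from $0$; $\varphi_0\in C^\infty(\overline\Omega)$; $\sigma_S$ is a positive constant; $B>0$ on $\Theta$; the functions $1,f_0,\Delta\varphi_0$ are linearly independent in $\Omega$.

**Theorem B.** *Assume (H1)–(H4). Let $T>0$ be smaller than $T^*$ for all parameters and data under consideration.*

*Suppose first that $A$, $B$ and $\sigma_0$ are known, so that $A$ and $B$ are constant on $\Theta$. Then $\Theta\times\{\sigma_0\}$ is stably identifiable in each of the following cases.*

*(a) $\sigma_0$ is not constant and $\int_\Omega f_0\sigma_0\ne0$.*

*(b) $\sigma_0\ne0$ and $\sigma_S$ are constants, and $\Delta^2\varphi_0,\ \Delta f_0,\ f_0\Delta\varphi_0,\ f_0^2$ are linearly independent as functionals on $\mathcal D$. This independence holds whenever $f$ is nondecreasing, $f_0$ is not constant, and $\varphi_0$ is constant on some ball on which $f_0>0$.*

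*Suppose next that all six rates and $\sigma_0$ are unknown.*

*(c) Assume (H5), and let $\sigma_0$ range over an open set $\mathcal U\subset V$. There is an open dense set $\mathcal O\subset\mathcal U$ such that every $(\theta,\sigma_0)\in\Theta\times\mathcal O$ is the only point of $\Theta\times H$ that produces its phase $\varphi|_Q$. Moreover, $\Theta\times\Sigma$ is stably identifiable for every compact $\Sigma\subset\mathcal O$ contained in a finite-dimensional space.*

Some condition on the data is necessary. If $\varphi_0,\sigma_0,\sigma_S$ are all constant, then $\chi$ and $\eta$ have no effect on the solution.

The nonlinearities can be recovered as well. Call a function *rough* if it is not $C^\infty$ on any open set. Rough functions are residual in $H^2(\Omega)$, because the sets $\{v:\|v\|_{H^3(\mathcal B)}\le n\}$, with $\mathcal B$ a ball, are closed and nowhere dense.

**Theorem C.** *Assume (H1)–(H5), and let $\sigma_0\in H^2(\Omega)$ be rough. Let $(\tilde F,\tilde f,\tilde\theta)$ be a second model satisfying the same smoothness and positivity assumptions, with the same $I,\kappa,J,\sigma_S$ and any $\tilde\sigma_0\in H$. Suppose both models produce the same $\varphi$ on $\Omega\times(0,T)$ for some $T>0$. Then there is $c>0$ such that*
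$$
\tilde F''=F''\quad\text{and}\quad\tilde f=cf\qquad\text{on }\varphi_0(\overline\Omega),
$$
$$
(\tilde P,\tilde A,\tilde C)=(P,A,C)/c,\qquad(\tilde\chi,\tilde\eta,\tilde B)=(\chi,\eta,B),\qquad\tilde\sigma_0=\sigma_0 .
$$

The factor $c$ and the affine part of $F$ are invariances of (1.1), so they cannot be recovered.

Finally, Theorem B justifies the method of [15]. That paper minimizes
$$
\mathcal J(\theta)=\tfrac{\beta_\Omega}2\|\varphi(T)-\varphi_\Omega\|^2+\tfrac{\beta_Q}2\|\varphi-\varphi_Q\|_{L^2(Q)}^2+\tfrac12\sum_j\alpha_j|\theta_j-\theta_{*,j}|^2 .
$$

**Corollary D.** *In case (a) or (b), fix $\beta_Q>0$, $\beta_\Omega\ge0$ and $\theta_*$, and let $\alpha_j\ge0$. Suppose that $\varphi_Q$ and $\varphi_\Omega$ are within $L^2$-distance $\varrho$ of the exact data for some $\theta^\dagger\in\Theta$. Then $\mathcal J$ has a minimizer on $\Theta$, and every minimizer $\hat\theta$ satisfies*
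$$|\hat\theta-\theta^\dagger|\le K\big(\varrho+\max_j\alpha_j\big).$$

**Method and scope.** The usual $H^{-1}$ uniqueness argument subtracts a constant from the difference of two solutions, to give it mean zero. We subtract instead a function supported in the diffuse interface of one solution, where the potential is smooth. The same cutoff lets us pass to the limit in difference quotients.

Lipschitz stability on finite-dimensional sets is usually obtained by compactness from a $C^1$ forward map [2, 4]. We follow that idea, but we neither prove nor use differentiability or strict separation. The constants in (1.3) are not explicit, and the observations must begin close to $t=0$.

## 2. Existence

This section uses only (1.2) about the sources. Put
$$
w=\sigma-\eta\varphi,\qquad L=-\kappa\Delta+(a+\lambda-\chi\eta)-J*,\qquad\text{so that}\qquad\mu=L\varphi+\xi-\chi w .
$$
By Young's convolution inequality, $a\in W^{1,\infty}(\Omega)$ and $J*$ maps $H$ boundedly into $V$. Thus $L:X\to X^*$ is bounded and symmetric, and $|\langle Lu,1\rangle|\le K\|u\|$.

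**Lemma 2.1.** *There are $c,K>0$, and for each $\theta\in\Theta$ a weight $\omega\in[c,K]$, such that $\gamma=\chi-\omega\eta$ satisfies $\gamma^2\le\omega$ and, for $u\in X$ and $z\in H$,*
$$\langle Lu,u\rangle\ge c\|u\|_X^2-K\|u\|_*^2,\tag{2.1}$$
$$\langle Lu-\chi z,u\rangle+\omega(z,z+\eta u)\ge c\big(\|u\|_X^2+\|z\|^2\big)-K\|u\|_*^2.\tag{2.2}$$

*Proof.* If $\kappa>0$, (2.1) follows from $\|u\|^2\le K\|u\|_V\|u\|_*$. If $\kappa=0$, it follows from (H3) and $|(J*u,u)|\le K\|u\|\|u\|_*$. Let $c_1\le1$ be a constant for which (2.1) holds.

Take $\omega=(\chi+\epsilon)/(\eta+\epsilon)$. For a small fixed $\epsilon>0$,
$$\frac{\gamma^2}{\omega}=\frac{\epsilon^2(\chi-\eta)^2}{(\chi+\epsilon)(\eta+\epsilon)}\le\epsilon\max(\chi,\eta)\le c_1 .$$
The left side of (2.2) equals $\langle Lu,u\rangle+\omega\|z\|^2-\gamma(z,u)$, and $|\gamma(z,u)|\le\frac\omega2\|z\|^2+\frac{c_1}2\|u\|^2$. ∎

Let $\beta_\varepsilon$ be the Yosida approximation of $\beta$, with primitive $0\le\hat\beta_\varepsilon\le\hat\beta$. Let $\Pi_n$ be the projection onto the span of $e_1,\dots,e_n$. Solve in this span
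$$
\varphi_t=\Delta\mu+\Pi_nS,\qquad\mu=\Pi_n(L\varphi+\xi)-\chi w,\qquad\sigma_t=\Delta w+\Pi_nR,
$$
with $\xi=\beta_\varepsilon(\varphi)$ and data $\Pi_n\varphi_0,\Pi_n\sigma_0$. This ODE is locally Lipschitz with linear growth, so its solution is global. The constants below do not depend on $\varepsilon$ or $n$.

**Step 1: a weak estimate.** Take the $V^*$ inner product of the two evolution equations with $\varphi$ and $\omega\sigma$. This gives
$$
\tfrac12\tfrac d{dt}\big(\|\varphi\|_*^2+\omega\|\sigma\|_*^2\big)+(\mu,\varphi-\bar\varphi)+\omega(w,\sigma-\bar\sigma)\le K(1+\|\varphi\|+\|w\|)(\|\varphi\|_*+\|\sigma\|_*).
$$
By monotonicity, $(\xi,\varphi-\bar\varphi)\ge0$. The remaining terms containing $\bar\varphi$ or $\bar\sigma$ are bounded like the right side. So (2.2) and Gronwall's lemma give, for every $T$,
$$
\sup_{[0,T]}\big(\|\varphi\|_*+\|\sigma\|_*\big)+\int_0^T\big(\|\varphi\|_X^2+\|\sigma\|^2\big)\le K.\tag{2.3}
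$$

Since $\bar\varphi_t=\bar S$, the means are bounded in $H^1(0,T)$. Along subsequences, letting first $n\to\infty$ and then $\varepsilon\to0$, they converge locally uniformly on $[0,\infty)$ to a function $m_*$. We have $m_*(0)=\bar\varphi_0\in I$. Let $T^*$ be the first time at which $m_*$ leaves $I$.

Fix $T<T^*$ and a compact neighbourhood $I_0\subset I$ of $m_*([0,T])$. From now on $\varepsilon$ is small and $n\ge n(\varepsilon)$, so that $\bar\varphi\in I_0$ on $[0,T]$.

**Step 2: the energy.** We control the mean of $\mu$ as in [12]. Choose $\rho>0$ with $I_0+[-\rho,\rho]\subset I$. For $m\in I_0$, monotonicity between $r$ and $m+\rho\operatorname{sign}\beta_\varepsilon(r)$ gives
$$\rho|\beta_\varepsilon(r)|\le\beta_\varepsilon(r)(r-m)+K(1+|r|).$$
Put $D=\|\nabla\mu\|^2+\omega\|\nabla w\|^2$. By (2.1) and (2.3),
$$(\xi,\varphi-\bar\varphi)=(\mu+\chi w,\varphi-\bar\varphi)-\langle L\varphi,\varphi-\bar\varphi\rangle\le K(1+\|\varphi\|+D^{1/2}).$$
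These two inequalities bound $\|\xi\|_{L^1}$, and hence $\bar\mu$. By Poincaré's inequality,
$$\|\mu\|_V+\|w\|_V\le K(1+\|\varphi\|+D^{1/2}).$$

The energy $E=\frac12\langle L\varphi,\varphi\rangle+\int_\Omega\hat\beta_\varepsilon(\varphi)+\frac\omega2\|w\|^2$ satisfies
$$
E'=(\mu+\gamma w,\varphi_t)+\omega(w,\sigma_t)=-D-\gamma(\nabla w,\nabla\mu)+(S,\mu+\gamma w)+\omega(R,w).
$$
Since $\gamma^2\le\omega$, the cross term is at most $D/2$. Therefore $E'+D/4\le K(1+\|\varphi\|^2+\|\sigma\|^2)$. Also $E(0)\le K$ for $n\ge n(\varepsilon)$. With (2.1) and (2.3) we obtain
$$\sup_{[0,T]}\big(\|\varphi\|_X+\|\sigma\|\big)+\int_0^TD\le K.\tag{2.4}$$

Testing the equation for $\mu$ with $-\Delta\varphi$ gives
$$\kappa\|\Delta\varphi\|^2+\int_\Omega(a+\lambda-\chi\eta)|\nabla\varphi|^2\le K(1+D^{1/2})\|\nabla\varphi\|.$$
Use (2.4) if $\kappa>0$, and (H3) if $\kappa=0$. Together with the equations, this yields
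$$\|\varphi\|_V+\kappa\|\Delta\varphi\|+\|\sigma\|_V+\|\mu\|_V+\|\varphi_t\|_*+\|\sigma_t\|_*\le K(1+D^{1/2}).\tag{2.5}$$

**Step 3: smoothing.** Test the evolution equations with $\mu_t$ and $\omega w_t$:
$$\tfrac12D'+(\mu_t,\varphi_t)+\omega(w_t,\sigma_t)=\tfrac d{dt}(S,\mu)-(S_t,\mu)+\omega(R,w_t).$$
On the left, use $(\xi_t,\varphi_t)\ge0$ and (2.2) with $(u,z)=(\varphi_t,w_t)$. On the right,
$$|(S_t,\mu)|\le K(1+\|\sigma\|_{L^3})\|\mu\|_{L^6}(\|\varphi_t\|+\|\sigma_t\|)\le K(1+D)(\|\varphi_t\|+\|\sigma_t\|).$$
For a large constant $K_1$, the function $\Phi=\frac12D-(S,\mu)+K_1$ is comparable to $1+D$. It satisfies
$$\Phi'+c\big(\|\varphi_t\|^2+\|\sigma_t\|^2\big)\le K(1+D)\Phi .$$
Multiply by $t$ and apply Gronwall's lemma and (2.4). The result is
$$
\sup_{(0,T]}\big(\|\varphi\|_X+\|\sigma\|+\sqrt t\,\|\varphi\|_V\big)+\int_0^T\big(\|\sigma\|_V^2+t\|\varphi_t\|^2\big)\le K.\tag{2.6}
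$$

For regular data, $\limsup_nD(0)$ is bounded independently of $\varepsilon$. Indeed, $\Pi_n$ commutes with $\Delta$ and is a contraction on $V$, $\Pi_n\varphi_0\to\varphi_0$ in $V$, and the $\beta_\varepsilon$ are equi-Lipschitz on compact subsets of $I$. The weight $t$ is then unnecessary.

**Step 4: the limit.** By (2.4), (2.5) and the Aubin–Lions lemma, $\varphi$ and $\sigma$ are precompact in $L^2(Q)$. Letting $n\to\infty$ gives a weak solution for $\beta_\varepsilon$. For this solution, $\beta_\varepsilon(\varphi)=\mu-L\varphi+\chi w$ is bounded in $L^2(Q)$ by (2.4) and (2.5).

Now let $\varepsilon\to0$. Strong–weak closedness of maximal monotone graphs gives $\xi\in\beta(\varphi)$. We obtain a weak solution on $[0,T]$ with mean $m_*$, and it satisfies (2.6). For regular data it also satisfies
$$
\operatorname*{ess\,sup}_{(0,T)}\big(\|\varphi\|_V+\|\sigma\|_V+\|\mu\|_V+\|\xi\|\big)+\int_0^T\big(\|\varphi_t\|^2+\|\sigma_t\|^2\big)\le K.\tag{2.7}
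$$
This constant is uniform for $\theta\in\Theta$ and $\sigma_0$ bounded in $V$, as long as $\bar\varphi$ stays in a fixed compact subset of $I$.

## 3. Uniqueness and Lipschitz dependence

By a *cutoff* we mean a function $\zeta\in C_c^\infty(I)$ with $0\le\zeta\le1$.

**Lemma 3.1.** *For the solution constructed above there is a cutoff with $\int_\Omega\zeta(\varphi(t))\ge c$ on $[0,T]$. The same $\zeta$ and $c$ work for any family of solutions that satisfy (2.7) uniformly and have means in a fixed compact subset of $I$.*

*Proof.* Let $v\in V$ take values in $\overline I$, with $\bar v\in I$. Then $|\{v\in I\}|>0$. Otherwise $v$ takes at most two values, so $\nabla v=0$ and $v$ is a constant in $\partial I$.

Thus $\mathcal C=\varphi([0,T])$ is a compact subset of $H$, and every $v\in\mathcal C$ has $|\{v\in I\}|>0$. For $t=0$ this is an assumption on the data. For a family, the same holds for the closure in $H$ of the union of the trajectories, because that union is bounded in $V$.

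Take cutoffs $\zeta_j\uparrow\mathbf 1_I$. The increasing open sets $\{v:\int\zeta_j(v)>0\}$ cover $\mathcal C$, so one of them contains it. The continuous function $\int\zeta_j(v)$ then has a positive minimum on $\mathcal C$. ∎

Let $(\varphi,\sigma,\mu,\xi)$ be the constructed solution for $(\theta,\sigma_0)$. Let $(\tilde\varphi,\tilde\sigma,\tilde\mu,\tilde\xi)$ be *any* weak solution on $[0,T]$ for $(\tilde\theta,\tilde\sigma_0)$, with the same $\varphi_0$. Write $\delta g=\tilde g-g$ for any quantity $g$, and put
$$
u=\delta\varphi,\quad s=\delta\sigma,\quad\nu=\delta\mu,\quad z=s-\tilde\eta u,\quad h=|\delta\theta|+\|\delta\sigma_0\|.
$$
Then
$$
u_t=\Delta\nu+\delta S,\qquad\nu=\tilde Lu-\tilde\chi z+\delta\xi-\delta\chi\,\sigma,\qquad s_t=\Delta(z-\delta\eta\,\varphi)+\delta R.\tag{3.1}
$$
With $\delta f=f(\tilde\varphi)-f(\varphi)$, the sources are
$$
\begin{aligned}
\delta S&=f(\tilde\varphi)(\tilde Ps+\delta P\,\sigma-\delta A)+(P\sigma-A)\,\delta f,\\
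\delta R&=-(\tilde B+\tilde Cf(\tilde\varphi))s+\delta B\,(\sigma_S-\sigma)-\delta C\,f(\tilde\varphi)\sigma-C\sigma\,\delta f.
\end{aligned}\tag{3.2}
$$

For every cutoff we have the pointwise inequality
$$\zeta(\varphi)\,|\delta\xi|\le K\big(|u|+\delta\xi\,u\big).\tag{3.3}$$
To prove it, choose $\rho>0$ with $\operatorname{supp}\zeta+[-\rho,\rho]\subset I$, and consider a point where $\zeta(\varphi)\ne0$. If $|u|\le\rho$, then $|\delta\xi|\le K|u|$, because $\beta$ is locally Lipschitz in $I$. If $|u|>\rho$, then $|\delta\xi|\le\delta\xi\,u/\rho$ by monotonicity.

**Proposition 3.2.** *There are $h_0,K>0$ such that, if $h\le h_0$,*
$$
\sup_{[0,T]}\big(\|u\|_*^2+\|s\|_*^2\big)+\int_0^T\big(\|u\|_X^2+\|s\|^2\big)+\int_Q\delta\xi\,u\le Kh^2.\tag{3.4}
$$
*These constants depend on the two solutions only through (2.6) and Lemma 3.1 for the first one.*

*Proof.* Put $\Lambda=\|u\|_X^2+\|z\|^2$, $M=\int_\Omega\delta\xi\,u\ge0$ and $m=\bar u$. By (3.2),
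$$|\delta S|+|\delta R|\le K\big(|s|+(1+|\sigma|)(|u|+h)\big).$$
For $h=0$ this bound also follows from (1.2) alone. Using $L^{6/5}(\Omega)\subset V^*$ and $\sup\|\sigma\|\le K$, we get
$$\|\delta S\|_*+\|\delta R\|_*\le K(1+\|\sigma\|_V)(\Lambda^{1/2}+h),\qquad|m'|\le K(\Lambda^{1/2}+h).$$
Since $m(0)=0$, it follows that
$$m(t)^2\le Kt\Big(h^2+\int_0^t\Lambda\Big).\tag{3.5}$$

Take $\zeta$ from Lemma 3.1 and define
$$\psi=\zeta(\varphi)\Big/\overline{\zeta(\varphi)},\qquad v=u-m\psi .$$
Then $\bar v=0$, $\|\psi\|_X\le K$ and $\|\psi_t\|\le K\|\varphi_t\|$. By (3.5) and (2.6), $m\psi_t\in L^2(Q)$. Hence $v\in H^1(0,T;V^*)$ and $v(0)=0$. From (3.1),
$$
\begin{aligned}
\tfrac12\tfrac d{dt}\|v\|_*^2+(\nu,u)&=m(\nu,\psi)+(\delta S-m'\psi-m\psi_t,\,v)_*,\\
\tfrac12\tfrac d{dt}\|s\|_*^2+(z,s)&=(z,\bar s)+\delta\eta\,(\varphi,s-\bar s)+(\delta R,s)_* .
\end{aligned}
$$

Let $\omega$ be the weight of Lemma 2.1 for $\tilde\theta$. Put $Y=\|v\|_*^2+m^2+\omega\|s\|_*^2$, so that $\|u\|_*^2\le KY$. By (2.2),
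$$(\nu,u)+\omega(z,s)\ge c\Lambda+M-KY-Kh\Lambda^{1/2}.$$
The purpose of $\psi$ is that (3.3) now gives
$$|(\nu,\psi)|\le K(\Lambda^{1/2}+h)+K_0M .$$
Combining these estimates,
$$
\tfrac12Y'+c\Lambda+(1-K_0|m|)M\le K(1+\|\sigma\|_V)(\Lambda^{1/2}+h)Y^{1/2}+KY+Kh\Lambda^{1/2}+K|m|\,\|\varphi_t\|\,Y^{1/2}.
$$

Let $Z=h^2+Y+\int_0^t(c\Lambda+M)$. As long as $K_0|m|\le\frac12$, Young's inequality and (3.5) give
$$Z'\le K\big(1+\|\sigma\|_V^2+\sqrt t\,\|\varphi_t\|\big)Z.$$
The coefficient is integrable by (2.6), and $Z(0)\le Kh^2$. Hence $m^2\le Z\le K_2h^2$ on that time interval. If $K_0K_2^{1/2}h<\frac12$, continuity of $m$ shows that the interval is all of $[0,T]$. ∎

**Proof of Theorem A.** Taking $h=0$ gives $\tilde\varphi=\varphi$ and $\tilde\sigma=\sigma$. Then $\nu=\delta\xi$ is constant in space. It vanishes on $\{\varphi(t)\in I\}$, which has positive measure, so it is zero. Thus the solutions of Section 2 for different $T<T^*$ agree. This proves (i) and (iii).

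For (ii), Proposition 3.2 shows that $\bar\varphi\in C([0,T])$ depends continuously on the point of $\mathcal K$. So all the means lie in one compact subset of $I$. Therefore (2.7), Lemma 3.1 and the constants $h_0,K$ are uniform on $\mathcal K$. For $h\le h_0$ the claim follows from (3.4). For $h>h_0$ it follows from (2.7). ∎

## 4. Null directions and stability

From now on (H4) holds. Then $\beta$ is single-valued with domain $I$, and $\varphi\in I$ a.e.

Fix a solution $(\varphi,\sigma)$ for $(\theta,\sigma_0)$, and fix $\tilde\theta\in\Theta$. A *null direction* is a pair $(\dot\theta,s)$, with $\dot\theta=(\dot P,\dot\chi,\dot\eta,\dot C,\dot A,\dot B)\in\mathbb R^6$ and $s\in L^2(0,T;V)\cap H^1(0,T;V^*)$, such that
$$\Delta y=f(\varphi)\,q,\qquad\text{where}\quad y=\tilde\chi s+\dot\chi\sigma,\quad q=\tilde Ps+\dot P\sigma-\dot A,\tag{4.1}$$
$$s_t=\Delta(s-\dot\eta\varphi)-(\tilde B+\tilde Cf(\varphi))s+\dot B(\sigma_S-\sigma)-\dot Cf(\varphi)\sigma.\tag{4.2}$$

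By continuity in $H$, (4.1) holds at every $t\in[0,T]$, and $y(t)\in W$. If $\dot\theta=0$ and $s(0)=0$, then $s=0$, and we call the null direction *trivial*. By (3.1) and (3.2), two solutions with the same phase produce the null direction $(\delta\theta,\delta\sigma)$.

**Proposition 4.1.** *Let $\mathcal K$ be as in Theorem A(ii) and contained in a finite-dimensional space. Suppose that, for all $(\theta,\sigma_0)\in\mathcal K$ and $\tilde\theta\in\Theta$, every null direction with $(\dot\theta,s(0))\in\operatorname{span}(\mathcal K-\mathcal K)$ is trivial. Then $\mathcal K$ is stably identifiable.*

*Proof.* Suppose not. Then there are pairs of points of $\mathcal K$ at distance $h_n>0$, and $1/n$-dense sets $\mathcal T_n$, with
$$|(\tilde\varphi_n(t)-\varphi_n(t),e_i)|\le h_n/n\qquad(t\in\mathcal T_n,\ i\le n).\tag{4.3}$$
We pass to subsequences freely. Both sequences of points converge. By Theorem A(ii) and (4.3), the two limits produce the same phase. By hypothesis they are therefore the same point $(\theta,\sigma_0)$. Thus $h_n\to0$; the phases $\varphi_n,\tilde\varphi_n$ converge to $\varphi$ a.e. and in $L^2(0,T;X)$; and $\sigma_n\to\sigma$ in $L^2(Q)$.

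Let $u_n,s_n,\nu_n,\delta\xi_n,\delta S_n,\dots$ denote the differences of Section 3 **divided by $h_n$**. By (3.4):

* $u_n$ is bounded in $L^\infty(0,T;V^*)\cap L^2(0,T;X)$;
* $s_n$ is bounded in $L^2(Q)$;
* $\int_Q\delta\xi_nu_n\le K$.

We may assume $\delta\theta_n\to\dot\theta$, $s_n\rightharpoonup s$ in $L^2(Q)$, and $s_n(0)\to s_0$ in $H$. Then $|\dot\theta|+\|s_0\|=1$. We show that $(\dot\theta,s)$ is a null direction for $\tilde\theta=\theta$, with $s(0)=s_0$. This is a contradiction.

*Step 1: compactness in time.* Put $p_n(t)=\int_0^t\nu_n$. Then
$$\Delta p_n=u_n-\int_0^t\delta S_n.\tag{4.4}$$
By (2.7), $\delta S_n$ is bounded in $L^2(0,T;V^*)$. Hence $\|\nabla p_n(t)\|\le K$.

For a cutoff $\zeta$ put $\zeta_n=\zeta(\varphi_n)$. By (2.7), $\zeta_n$ is bounded in $L^\infty(0,T;V)\cap H^1(0,T;H)$. For $e\in\mathcal D$,
$$(p_n(t),\zeta_n(t)e)=\int_0^t\big[(\nu_n,\zeta_ne)+(p_n,e\,\partial_t\zeta_n)\big].\tag{4.5}$$
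By (3.1) and (3.3),
$$|(\nu_n,\zeta_ne)|\le K_{\zeta,e}\Big(1+\|u_n\|_X+\|s_n\|+h_n\int_\Omega\delta\xi_nu_n\Big).$$

First take $e=1$ and the cutoff of Lemma 3.1. Then $\|p_n\|\le K(\|\nabla p_n\|+|(p_n,\zeta_n)|)$. So (4.5) and Gronwall's lemma give $\sup_t\|p_n\|_V\le K$. For arbitrary $\zeta$ and $e$ we now obtain
$$
|(p_n(t)-p_n(t'),e)|\le K_{\zeta,e}\big(|t-t'|^{1/2}+h_n\big)+K_e\sup_{[0,T]}\|1-\zeta_n\|.
$$
The last term can be made small, uniformly in $n$, by the choice of $\zeta$. This follows from (2.7) and Chebyshev's inequality, since the sublevel sets of $|r|+|\beta(r)|$ are compact in $I$ by (H4). By the Arzelà–Ascoli theorem and compactness of $V\subset H$, we get $p_n\to p$ in $C([0,T];H)$.

By (4.4), the functions $t\mapsto(u_n(t),e_i)$ are equicontinuous for each $i$. By (4.3) they tend to zero. Hence $u_n\rightharpoonup0$ in $L^2(0,T;X)$.

*Step 2: the sources.* The quotient $\delta f_n$ is $u_n$ times a bounded, a.e. convergent factor. So $\delta f_n\rightharpoonup0$ in $L^2(Q)$, and we can pass to the limit in (3.2) against bounded test functions.

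It follows that $s$ solves (4.2), with initial value $s_0$, when tested with each $e_i$. So $s$ is the variational solution of a heat equation with right side in $L^2(0,T;V^*)$, and it has the required regularity. Likewise (4.4) gives
$$\Delta p=-\int_0^tf(\varphi)q,\qquad\text{so}\qquad p-\bar p\in H^1(0,T;W).\tag{4.6}$$

*Step 3: the potential.* Let $\rho$ be as in (3.3). On $\{h_n|u_n|\le\rho\}$, the function $\zeta_n\delta\xi_n$ is $u_n$ times a bounded, a.e. convergent factor. On the complement, its $L^1$ norm is at most $Kh_n$. Hence $\zeta_n\delta\xi_n\to0$ against bounded test functions.

Also $\zeta_n\to\zeta(\varphi)$ in $L^2(0,T;X)\cap C([0,T];H)$, and $\partial_t\zeta_n\rightharpoonup\partial_t\zeta(\varphi)$ in $L^2(Q)$. So (4.5) passes to the limit:
$$(p(t),\zeta(\varphi(t))e)=\int_0^t\big[-(y,\zeta(\varphi)e)+(p,e\,\partial_t\zeta(\varphi))\big].$$
With $e=1$ and the cutoff of Lemma 3.1, this identity and (4.6) show that $\bar p\in H^1(0,T)$. The product rule then gives $\zeta(\varphi)(p_t+y)=0$ for every cutoff. Since $\varphi\in I$ a.e., we conclude that $p_t=-y$. Differentiating (4.6) gives (4.1). ∎

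## 5. Known initial nutrient

By Proposition 4.1, it suffices here to show that null directions with $\dot A=\dot B=0$ and $s(0)=0$ are trivial.

**Proof of Theorem B(a).** At $t=0$, (4.1) reads $\dot\chi\Delta\sigma_0=\dot Pf_0\sigma_0$. Testing with $1$ gives $\dot P=0$. Since $\sigma_0$ is not constant, $\dot\chi=0$.

Choose $t_1>0$ such that $\int_\Omega f(\varphi)\sigma\ne0$ on $[0,t_1]$. Testing (4.1) with $s$ gives
$$\tilde\chi\|\nabla s\|^2+\tilde P\int_\Omega f(\varphi)s^2=0,$$
so $s=0$ on $[0,t_1]$. There (4.2) becomes $\dot\eta\Delta\varphi+\dot Cf(\varphi)\sigma=0$. Testing with $1$ gives $\dot C=0$.

If $\dot\eta\ne0$, then $\varphi$ is spatially constant on $[0,t_1]$. Testing its equation with $\sigma-\bar\sigma$ gives
$$\chi\|\nabla\sigma\|^2+Pf(\varphi)\|\sigma-\bar\sigma\|^2=0.$$
By continuity $\sigma_0$ is then constant, a contradiction. So $\dot\theta=0$. ∎

The remaining cases need one time derivative at $t=0$. From now on $\sigma_S$ is constant. Call $g:[0,T]\to H$ *tame*, with *initial velocity* $g_1\in V^*$, if $g_0=g(0)\in V$ and, as $t\downarrow0$,
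$$\|g(t)-g_0\|^2=o(t),\qquad(g(t)-g_0)/t\rightharpoonup g_1\ \text{ in }V^*.$$

**Lemma 5.1.** *(i) The phase $\varphi$ is tame. So is every variational solution of $g_t=\Delta(g-b\varphi)+r$ with $b\in\mathbb R$, $g(0)\in V$ and $r\in C([0,T];H)$. In both cases the initial velocity is the right side of the equation at $t=0$.*

*(ii) Let $g$ be tame with $g_0$ bounded, and let $k\in C^2(\mathbb R)$ be bounded with bounded derivatives. Then, against test functions in $C^\infty(\overline\Omega)$,*
$$\tfrac d{dt}\big|_{t=0}\,k(\varphi)g=k'(\varphi_0)g_0\varphi_1+k(\varphi_0)g_1 .$$

*Proof.* (i) Every $g\in H^1(0,T;H)$ satisfies $\|g(t)-g_0\|^2=o(t)$. By (2.7) this applies to $\varphi$.

As $t\to0$ outside a null set, $\beta(\varphi(t))$ is bounded in $H$ and tends to $\beta(\varphi_0)$ in measure, hence weakly. Since $\mu(t)$ is bounded in $V$, it converges weakly in $V$ to the value given by (1.1) at $t=0$. Averaging the equation for $\varphi$ over $(0,t)$ proves the claim for $\varphi$.

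The function $g-b\varphi$ solves a heat equation with right side in $L^2(Q)$ and datum in $V$. So it lies in $H^1(0,T;H)\cap C([0,T];V)$, which proves the claim for $g$.

(ii) By Taylor's formula,
$$k(\varphi)g-k(\varphi_0)g_0=k'(\varphi_0)g_0(\varphi-\varphi_0)+k(\varphi_0)(g-g_0)+O\big(|\varphi-\varphi_0|^2+|g-g_0|^2\big).$$
Both coefficients belong to $V$, and the remainder is $o(t)$ in $L^1(\Omega)$. ∎

**Proof of Theorem B(b).** At $t=0$, (4.1) gives $\dot P\sigma_0f_0=0$. So $\dot P=0$ and $q=\tilde Ps$. By Lemma 5.1, $\Delta y_1=\tilde Pf_0s_1$ on $\mathcal D$, where $y_1=\tilde\chi s_1+\dot\chi\sigma_1$ and
$$s_1=-\dot\eta\Delta\varphi_0-\dot C\sigma_0f_0,\qquad\sigma_1=-\eta\Delta\varphi_0-C\sigma_0f_0+\text{const}.$$
That is,
$$(\tilde\chi\dot\eta+\dot\chi\eta)\Delta^2\varphi_0+\sigma_0(\tilde\chi\dot C+\dot\chi C)\Delta f_0=\tilde P\big(\dot\eta f_0\Delta\varphi_0+\dot C\sigma_0f_0^2\big).$$
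Independence gives $\dot\eta=\dot C=0$, and then $\dot\chi C=0$. So $\dot\theta=0$.

It remains to check the sufficient condition. Let $\varphi_0=r$ on a ball, with $f(r)>0$, and suppose
$$b_1\Delta^2\varphi_0+b_2\Delta f_0+b_3f_0\Delta\varphi_0+b_4f_0^2=0.$$
Restricting to the ball gives $b_4=0$. Testing with $1$ gives $b_3\int f'(\varphi_0)|\nabla\varphi_0|^2=0$. The integral is positive, because $f'\ge0$ and $f_0$ is not constant. So $b_3=0$.

Then $b_1\Delta\varphi_0+b_2f_0$ is a constant, and this constant equals $b_2f(r)$. If $b_1\ne0$, the function $v=\varphi_0-r\in H^2(\Omega)$ satisfies $|\Delta v|\le K|v|$ and vanishes on a ball. Such a function vanishes identically on a connected domain [3], which is impossible here. Hence $b_1=0$, and then $b_2=0$. ∎

**Proof of Corollary D.** By Theorem A(ii), (2.7) and interpolation, $\mathcal J$ is continuous. So it has a minimizer.

Fix an integer $n\ge NT$. Apply (1.3) with $\mathcal T=\{t+jT/n:0\le j<n\}$, square, and integrate over $t\in(0,T/n)$. This gives
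$$|\tilde\theta-\theta|\le K\|\tilde\varphi-\varphi\|_{L^2(Q)}.$$
Put $h=|\hat\theta-\theta^\dagger|$ and $\alpha=\max_j\alpha_j$. The penalty terms at $\hat\theta$ and $\theta^\dagger$ differ by at most $K\alpha h$. So $\mathcal J(\hat\theta)\le\mathcal J(\theta^\dagger)$ implies $h^2\le K(\varrho^2+\alpha h)$, and the claim follows. ∎

## 6. Unknown nutrient and unknown nonlinearities

Assume (H5). Then $a$ and $J*\varphi_0$ are smooth inside $\Omega$. For $\sigma_0\in H^2(\Omega)$, the initial velocities therefore satisfy, inside $\Omega$,
$$\varphi_1=-\chi\Delta\sigma_0+\dots,\qquad\sigma_1=\Delta\sigma_0+\dots,\tag{6.1}$$
where the dots are affine in $\sigma_0$ with smooth coefficients.

The idea of the next lemma is that an ambiguity in the model would force the nutrient to be smooth somewhere.

**Lemma 6.1.** *Let $\sigma_0\in H^2(\Omega)$ be rough. Let $k_1,k_2,k_3$ be smooth near $\varphi_0(\overline\Omega)$; below, $k_j$ and $k_j'$ are evaluated at $\varphi_0$. Let $b_0,\dots,b_3\in C^\infty(\Omega)$. Suppose that $y_0\in H^2(\Omega)$ and a distribution $y_1$ satisfy, inside $\Omega$,*
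$$\Delta y_0=k_1y_0+k_2\sigma_0+k_3,\tag{6.2}$$
$$\Delta y_1=\Gamma\varphi_1+k_1y_1+k_2\sigma_1,\qquad\Gamma:=k_1'y_0+k_2'\sigma_0+k_3',\tag{6.3}$$
$$y_1=b_0\Delta\sigma_0+b_1y_0+b_2\sigma_0+b_3.\tag{6.4}$$
*Then $b_0=0$ and $k_2(\varphi_0)$ is constant. If $k_1(\varphi_0)$ is not constant, then $k_2(\varphi_0)=0$.*

*Proof.* We use interior elliptic regularity. Since $d\le3$, for $j\ge2$ the space $H^j_{\rm loc}$ is an algebra of continuous functions, and it multiplies $H^{j-1}_{\rm loc}$ into itself.

By (6.4), $y_1\in L^2_{\rm loc}$. Then (6.3) gives $y_1\in H^2_{\rm loc}$. On the open set $\{b_0\ne0\}$, solve (6.4) for $\Delta\sigma_0$ and substitute in (6.1) and (6.3). The Laplacians of $y_0,\sigma_0,y_1$ become polynomials in these three functions, with smooth coefficients. By iteration $\sigma_0$ is smooth on this set, so the set is empty. Thus $b_0=0$.

Now apply $\Delta$ to (6.4), use (6.2), and compare with (6.3). We get
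$$(\chi\Gamma+b_2-k_2)\,\Delta\sigma_0=\mathcal R.$$
Here $\mathcal R$ is a polynomial in $y_0,\sigma_0$ plus a linear expression in $\nabla y_0,\nabla\sigma_0$, all with smooth coefficients.

Consider the open set where the factor on the left is nonzero. If $y_0,\sigma_0\in H^j_{\rm loc}$ there, with $j\ge2$, then this equation and (6.2) give $y_0,\sigma_0\in H^{j+1}_{\rm loc}$. So this set is empty too. Hence $\Gamma=(k_2-b_2)/\chi$ is smooth in $\Omega$.

On the open set $\{k_2'(\varphi_0)\ne0\}$, the function $\sigma_0$ is now affine in $y_0$ with smooth coefficients. By (6.2), $y_0$ is smooth there, and then so is $\sigma_0$. Thus $k_2'(\varphi_0)=0$, and $k_2(\varphi_0)$ is constant.

Finally, suppose that $\{k_1'(\varphi_0)\ne0\}$ is not empty. On this set $y_0$ is smooth, because $\Gamma$ is. By (6.2), $k_2\sigma_0$ is smooth there. This forces the constant $k_2(\varphi_0)$ to vanish. ∎

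**Lemma 6.2.** *If $\sigma_0\in H^2(\Omega)$ is rough, then every null direction is trivial.*

*Proof.* Since $y_0=y(0)\in W$, we have $s(0)\in H^2(\Omega)$. So $s$ and $y$ are tame, with bounded initial values. Put $\ell=\tilde P/\tilde\chi>0$, so that
$$q=\ell y+(\dot P-\ell\dot\chi)\sigma-\dot A.$$
By (4.1) and Lemma 5.1, we have on $\mathcal D$
$$\Delta y_0=f_0q_0,\qquad\Delta y_1=f'(\varphi_0)q_0\varphi_1+f_0q_1.\tag{6.5}$$
Combining (4.2) with the equation for $\sigma$ gives
$$y_1=\Delta y_0-c_\eta\Delta\varphi_0-(\tilde B+\tilde Cf_0)y_0-(c_B+c_Cf_0)\sigma_0+(c_B+\dot\chi\tilde B)\sigma_S,\tag{6.6}$$
where
$$c_\eta=\tilde\chi\dot\eta+\dot\chi\eta,\qquad c_B=\tilde\chi\dot B+\dot\chi(B-\tilde B),\qquad c_C=\tilde\chi\dot C+\dot\chi(C-\tilde C).$$
The rest of the proof uses the null direction only through (6.5) and (6.6), and uses $\tilde\theta$ only through $\tilde P,\tilde\chi,\tilde B,\tilde C>0$.

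Lemma 6.1 applies with $k_1=\ell f$, $k_2=(\dot P-\ell\dot\chi)f$ and $k_3=-\dot Af$. Since $f_0$ is not constant, it gives $\dot P=\ell\dot\chi$.

The operator $-\Delta+\ell f_0$ is injective on $W$ and maps $\mathcal D$ onto $C^\infty(\overline\Omega)$. So the first equation in (6.5) gives $y_0\equiv\dot A/\ell$ and $q_0=0$. The second then gives $y_1=0$.

Now (6.6) shows that $(c_B+c_Cf_0)\sigma_0$ is smooth in $\Omega$. By roughness $c_B+c_Cf_0=0$, so $c_B=c_C=0$. What remains of (6.6) is
$$c_\eta\Delta\varphi_0+\tilde Cy_0f_0+\tilde B(y_0-\dot\chi\sigma_S)=0.$$
By (H5), $c_\eta=y_0=\dot\chi=0$. It follows that $\dot\theta=0$ and $s(0)=0$. ∎

**Proof of Theorem B(c).** Let $\mathcal O$ be the set of $\sigma_0\in\mathcal U$ that admit no nontrivial null direction for any $\theta,\tilde\theta\in\Theta$. It contains all rough $H^2$ functions in $\mathcal U$ by Lemma 6.2, so it is dense.

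To see that it is open, let $\sigma_{0,n}\in\mathcal U\setminus\mathcal O$ converge to $\sigma_0\in\mathcal U$. Choose parameters $\theta_n,\tilde\theta_n$ and null directions with $|\dot\theta_n|+\|s_n(0)\|=1$.

By (4.1), $y_n(0)$ is bounded in $W$. So $s_n(0)=(y_n(0)-\dot\chi_n\sigma_{0,n})/\tilde\chi_n$ is precompact in $H$. By (4.2), $s_n$ is bounded in $L^2(0,T;V)\cap H^1(0,T;V^*)$. Along a subsequence the parameters converge, and the states converge by Theorem A(ii). The limit is a null direction with $|\dot\theta|+\|s(0)\|=1$. Hence $\sigma_0\notin\mathcal O$.

The uniqueness statement holds because equal phases produce a null direction. The stability statement is Proposition 4.1. ∎

**Proof of Theorem C.** We may shrink $T$ so that $T<T^*$. Put $G=\tilde F'-F'$ and
$$y=\mu-\tilde\mu=\tilde\chi\tilde\sigma-\chi\sigma-G(\varphi).$$
Subtracting the two equations for $\varphi$ gives
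$$\Delta y=(\tilde P\tilde\sigma-\tilde A)\tilde f(\varphi)-(P\sigma-A)f(\varphi).\tag{6.7}$$
The right side lies in $C([0,T];H)$, so $y-\bar y\in C([0,T];W)$.

Let $\zeta$ be a cutoff equal to $1$ near $\varphi_0(\overline\Omega)$. Then
$$\zeta(\varphi)y=\zeta(\varphi)(\tilde\chi\tilde\sigma-\chi\sigma)-(\zeta G)(\varphi).\tag{6.8}$$
Integrating (6.8) over $\Omega$ shows that $\bar y$ is continuous near $t=0$. Hence, near $t=0$, $y$ is continuous with values in $W\subset L^\infty(\Omega)$. In particular,
$$\tilde\sigma_0=(y_0+\chi\sigma_0+G(\varphi_0))/\tilde\chi\in H^2(\Omega),$$
and $\tilde\sigma$ is tame by Lemma 5.1(i).

Since $|1-\zeta(\varphi)|\le K|\varphi-\varphi_0|^2$, we have $(1-\zeta(\varphi))y=o(t)$ in $L^1(\Omega)$. So Lemma 5.1(ii), applied to (6.8), shows that against smooth test functions $y$ has at $t=0$ the derivative
$$y_1=\tilde\chi\tilde\sigma_1-\chi\sigma_1-G'(\varphi_0)\varphi_1\in V^*.\tag{6.9}$$

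Evaluate (6.7) and its time derivative at $t=0$, and eliminate $\tilde\sigma_0$ and $\tilde\sigma_1$. This gives (6.2) and (6.3) with
$$k_1=(\tilde P/\tilde\chi)\tilde f,\qquad k_2=\chi k_1-Pf,\qquad k_3=k_1G-\tilde A\tilde f+Af.$$

In $\tilde\chi\tilde\sigma_1-\chi\sigma_1$, second derivatives of the nutrients occur only through
$$\Delta(\tilde\chi\tilde\sigma_0-\chi\sigma_0)=\Delta y_0+\Delta G(\varphi_0).$$
So by (6.1) and (6.2), equation (6.9) has the form (6.4) with $b_0=\chi G'(\varphi_0)$.

Lemma 6.1 shows that $G'(\varphi_0)=0$ and that $k_2(\varphi_0)$ is constant. Since $f_0$ is not constant, neither is $k_1(\varphi_0)$. Hence $k_2(\varphi_0)=0$. Thus, on the nondegenerate interval $\varphi_0(\overline\Omega)$,
$$\tilde F''=F''\quad\text{and}\quad\tilde f=cf,\qquad c=\frac{P\tilde\chi}{\chi\tilde P}.$$

Subtract a constant from $\tilde F'$, and replace $(\tilde f,\tilde P,\tilde A,\tilde C)$ by $(\tilde f/c,c\tilde P,c\tilde A,c\tilde C)$. This changes neither $\varphi$ nor $\tilde\sigma$. Now $G$ and $\tilde f-f$ vanish on $\varphi_0(\overline\Omega)$, together with their derivatives. Therefore (6.5) and (6.6) hold with $\dot\theta=\tilde\theta-\theta$ and $s=\tilde\sigma-\sigma$. The proof of Lemma 6.2 gives $\tilde\theta=\theta$ and $\tilde\sigma_0=\sigma_0$ for the rescaled model, which is the claim. ∎
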